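# Mean Squared Error Exponents and Divergence of Empirical Bayes Estimators under Band-Limited Excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel-based regularization tuned by marginal likelihood is a standard method for impulse response estimation, and it is recommended especially for poorly exciting inputs. The existing asymptotic analysis of this empirical Bayes estimator keeps the model order fixed. We let the order grow and determine the exponent of the estimation error for stable rational systems under band-limited excitation, in terms of harmonic measure. The estimator turns out to be inconsistent. For every band that omits an interval of frequencies, and every prescribed power of the sample size, there is a fixed stable second-order system whose mean squared error grows faster than that power. Tuning by Stein's unbiased risk estimation or generalized cross-validation also leads to divergence. Finally, confining the scale of the kernel to a compact interval restores consistency and attains the minimax exponent, without knowledge of the band or the decay rate.

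**Index Terms.** Empirical Bayes estimators, stable spline kernel, mean squared error, band-limited input, harmonic measure.

## I. Introduction

Kernel-based identification models an impulse response as a Gaussian vector with exponentially decaying variance [2], [3]. The scale and decay rate of the kernel are hyper-parameters, and the empirical Bayes (EB) estimator selects them by marginal likelihood. Numerical evidence indicates that this choice is more robust than Stein's unbiased risk estimation (SURE) and generalized cross-validation (GCV), particularly in ill-conditioned problems [4], [5].

For finite impulse response (FIR) models of fixed order, the limits of these hyper-parameter estimators are studied in [4]–[6]. The resulting estimators agree to first order with the maximum likelihood estimator. Ju, Wahlberg and Hjalmarsson [1] computed the next term of the mean squared error (MSE), which is of order $N^{-2}$ for sample size $N$. They found that regularization can increase the MSE, and proposed to quantify how this depends on the alignment between system and kernel. Their expansion is developed further in [7], [8], and [8] notes that growing model orders are not covered.

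Regularization is meant, however, for models whose order is too high for maximum likelihood. For infinite impulse responses, consistency in the prediction norm with a prescribed regularization parameter is proved in [9], and optimal rates for white inputs in [10]. In nonparametric statistics, marginal likelihood tuning is adaptive for some priors and has suboptimal rates for others [11], [12]. Irregular behavior of Gaussian process models with the Gaussian kernel is studied in [13]–[15]. To our knowledge, these results do not decide whether the EB impulse response estimator is consistent for band-limited inputs.

Band-limited identification is a problem of analytic continuation, and models fitted without constraints can be unbounded outside the band [16]. With a known bound, the attainable accuracy follows a power law [17], [18]. The interpolation technique and singular value asymptotics used below are classical [19], [20]. What is new is the analysis of data-dependent hyper-parameters and of the errors they cause.

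The contributions are as follows.

1. We bound the error exponent for an arbitrary hyper-parameter estimator. For the EB estimator, we identify the limiting hyper-parameters and the exponent itself.
2. We prove that the EB estimator can diverge at an arbitrarily large polynomial rate, although the kernel family contains the true decay rate. The SURE and GCV estimators also diverge.
3. We prove that the EB estimator with a bounded scale adaptively attains the minimax exponent.

Section II sets up the problem, Section III gives the error exponents and the divergence results, and Section IV treats the modified estimator. Section V concludes. All proofs are in Appendix A.

**Notation.** We write $\ell=\log N$ and $x_+=\max(x,0)$. The unit circle is $\mathbb T$, and $\mathbb D_R=\{|z|<R\}$. Euclidean and operator norms are denoted $\|\cdot\|$, and $\lambda_m(\cdot)$ is the $m$th largest eigenvalue. A real sequence is identified with $f(z)=\sum_{k\ge1}f_kz^k$, and
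$$\|f\|_R^2=\sum_k f_k^2R^{2k},\qquad |f|_\Lambda=\max_{z\in\Lambda}|f(z)|.$$
Constants $C$ do not depend on $N$. An event holds *with high probability* (w.h.p.) if its complement has probability $O(N^{-K})$ for every $K$.

## II. Empirical Bayes Estimation of Impulse Responses from Band-Limited Data

Consider the system
$$y(t)=\sum_{k\ge1}g_ku(t-k)+e(t),\qquad t=1,\dots,N,$$
with transfer function $G(z)=\sum_k g_kz^k$. Here $z$ is the delay variable, so stable poles lie outside $\mathbb T$. We fit an FIR model of order $n=n_N$. Let $[\Phi]_{t,k}=u(t-k)$ and $\theta_0=[g_1,\dots,g_n]^\top$, and write the outputs as $Y=S+E$, where $S$ is the noise-free output. For a power series $f$, the symbol $\Phi f$ means $\Phi$ applied to its first $n$ coefficients.

**Assumption 1.**
1. $n/\log N\to\infty$ and $n/N\to0$.
2. $E\sim\mathcal N(0,\sigma^2I_N)$ with known $\sigma^2>0$, and $\|S-\Phi\theta_0\|\le\sigma$ for large $N$.
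3. $G=\mathcal B/\mathcal A$ for coprime real polynomials, with $\mathcal A$ nonconstant. The smallest modulus of a pole is $R_0>1$.

The bound in item 2 holds if the response is truncated at $n$, as in the experiments of [1]. It also holds without truncation if $|u(t)|$ is bounded by a polynomial in $N+|t|$.

A *band* is a nonempty finite union $\Lambda\subset\mathbb T$ of closed arcs of positive length, symmetric under conjugation. The components of $\mathbb T\setminus\Lambda$ are its *gaps*.

**Assumption 2.** The input is known, and $\|\Phi\|^2\le N^{1+o(1)}$. There is a band $\Lambda$ such that, for every $K$,
$$\|\Phi f\|^2=N^{1+o(1)}|f|_\Lambda^2$$
uniformly over polynomials $f$ of degree at most $K\ell$.

**Lemma 1.** *The following inputs satisfy Assumption 2.*
1. *The multisine $u(t)=N^{-1/2}\sum_\zeta U_\zeta\zeta^t$, summed over the $N$th roots of unity in $\Lambda$, with $|U_\zeta|=1$ and $U_{\bar\zeta}=\overline{U_\zeta}$.*
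2. *Almost every realization of a zero-mean stationary Gaussian process whose spectral density is bounded, bounded away from zero on $\Lambda$, and zero elsewhere.*

**Remark 1.** In these examples the inputs before time $1$ are known and nonzero. This describes a steady-state experiment, or a record whose first $n$ outputs have been discarded. It differs from the convention $u(t)=0$, $t\le0$, of [1]. A retained start-up transient excites frequencies outside the band and is not covered here.

We measure performance by $\mathrm{SE}(\hat\theta)=\|\hat\theta-\theta_0\|^2$ and by its expectation $\mathrm{MSE}(\hat\theta)$ over $E$.

### A. Regularized estimators

The kernel matrix is $P(\eta)=cK(\gamma)$ with $\eta=(c,\gamma)$. We consider the diagonal (DI), tuned-correlated (TC) and stable spline (SS) kernels [2], [3], whose entries are
$$\gamma^k\delta_{kl},\qquad \gamma^{\max(k,l)},\qquad \tfrac12\gamma^{k+l+\max(k,l)}-\tfrac16\gamma^{3\max(k,l)},$$
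respectively. We use the coordinates $(a,R)$ defined by
$$c=N^{a-1},\qquad R=\gamma^{-1/2}\ \text{(DI, TC)},\qquad R=\gamma^{-3/2}\ \text{(SS)}.$$
The prior standard deviation of $g_k$ is then proportional to $R^{-k}$, so $R=R_0$ matches the true decay rate. Unless otherwise stated, the feasible set is
$$c\ge0,\qquad R\in[R_-,R_+],\tag{1}$$
for arbitrary fixed $1<R_-\le R_+<\infty$.

With $M=\Phi P\Phi^\top/\sigma^2$ and $H=M(I+M)^{-1}$, the regularized estimator is
$$\hat\theta(\eta)=\sigma^{-2}P\Phi^\top(I+M)^{-1}Y.$$
For $\alpha>0$, the scaled cost functions introduced in [1] are, up to normalization,
$$\begin{aligned}
\mathscr F_{\rm EB}&=\sigma^{-2}Y^\top(I-H)Y+\alpha\log\det(I+M),\\
\mathscr F_{\rm Sy}&=\sigma^{-2}\|Y-HY\|^2+2\alpha\operatorname{Tr}H,\\
\mathscr F_{\rm GCV}&=\sigma^{-2}\|Y-HY\|^2\big\{1+\alpha[(1-\operatorname{Tr}H/N)^{-2}-1]\big\}.
\end{aligned}$$
The usual EB, SURE and GCV methods have $\alpha=1$. By $\hat\eta_{\rm EB}$, $\hat\eta_{\rm Sy}$ and $\hat\eta_{\rm GCV}$ we mean any measurable choices whose costs are within $1$ of the infimum.

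### B. Motivating example

Take the low-pass band $\{e^{i\omega}:|\omega|\le\omega_c\}$, with any $\omega_c<\pi$, and
$$G(z)=\frac{z}{1-2\rho\cos\varphi\,z+\rho^2z^2},\qquad 0<\rho<1,\tag{2}$$
where $\omega_c<\varphi<\pi$. This system is identifiable, and Theorem 5 will show that it can be estimated at a polynomial rate. Nevertheless, for $\rho$ close to $1$, the MSE of the EB estimator tends to infinity.

The cause is the resonance outside the band. On the band, its response can be reproduced by a rapidly decaying kernel with a very large scale. The marginal likelihood prefers this kernel to the one with the correct decay rate. The resulting model is accurate on the band and blows up in the gap.

### C. Describing alignment by harmonic measure

For $R>1$, let $h_R$ be the continuous function that is harmonic in $\mathbb D_R\setminus\Lambda$, equals $0$ on $\Lambda$, and equals $1$ for $|z|\ge R$. The Green function of $\mathbb D_R$ is
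$$\mathsf g_R(z,\zeta)=\log\left|\frac{R^2-\bar\zeta z}{R(z-\zeta)}\right|.$$
Let $L(R)$ be the minimum of $\iint\mathsf g_R\,d\mu\,d\mu$ over probability measures on $\Lambda$. The minimizer $\mu_R$ is unique. Since every point of $\Lambda$ is regular, it satisfies [21, Sec. II.5]
$$\int\mathsf g_R(z,\zeta)\,d\mu_R(\zeta)=L(R)\,[1-h_R(z)],\qquad|z|\le R.\tag{3}$$
Define
$$p(R)=\min_{\mathcal A(z)=0}h_R(z),\qquad q(R)=\max_{z\in\mathbb T}h_R(z),$$
$$J(R)=\frac1{L(R)p(R)^2},\qquad \kappa(R)=\frac{q(R)}{p(R)}-1.\tag{4}$$
The number $p(R)$ measures the alignment between system and kernel. The number $q(R)$ measures the difficulty of extrapolating from the band.

**Lemma 2.** *Let $V_R=L(R)h_R$.*
1. *$h_R(z)$ is jointly continuous and nonincreasing in $R$. Moreover $0<p\le1$ and $0\le q<1$, and $p(R)=1$ exactly when $R\le R_0$.*
2. *$L$ is continuous and strictly increasing. The ratio $L(R)/\log R$ is at least $1$, is nonincreasing, and has a finite limit $\lambda_0$ as $R\downarrow1$.*
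3. *$V_R$ is bounded on bounded sets, uniformly in $R$. Also $J(R)\to\infty$ as $R\downarrow1$ and as $R\to\infty$.*
4. *On every gap, $\dfrac{d^2}{d\omega^2}V_R(e^{i\omega})\le-\dfrac14\Big(\dfrac{R^2-1}{R^2+1}\Big)^2$.*

## III. MSE Exponent of a Regularized Estimator

Assumptions 1 and 2 hold throughout this section. The first result is uniform in $\eta$, so it applies to any data-dependent hyper-parameter in the stated range.

**Theorem 1.** *Fix $0<a_1<a_2$ and $\varepsilon>0$. W.h.p., simultaneously for all $a\in[a_1,a_2]$ and $R\in[R_-,R_+]$,*
$$aq(R)-1-\varepsilon\ \le\ \frac{\log\mathrm{SE}(\hat\theta(\eta))}{\log N}\ \le\ aq(R)-1+[1-ap(R)]_++\varepsilon .$$

The bounds match when $a\ge1/p(R)$, which is the scale needed for the kernel to explain the data.

### A. MSE of the regularized estimator with the scaled EB hyper-parameter estimator

Let $\mathcal R_\star$ be the set of minimizers of $J$ on $[R_-,R_+]$, and let $(\hat a,\hat R)$ be the coordinates of $\hat\eta_{\rm EB}$.

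**Theorem 2.** *For every $\alpha>0$, almost surely,*
$$\operatorname{dist}(\hat R,\mathcal R_\star)\to0,\qquad \hat a-\frac1{p(\hat R)}\to0,\qquad \frac{\log\mathrm{SE}(\hat\theta(\hat\eta_{\rm EB}))}{\log N}-\kappa(\hat R)\to0 .$$
*All limit points of $\log\mathrm{MSE}(\hat\theta(\hat\eta_{\rm EB}))/\log N$ lie between the minimum and maximum of $\kappa$ on $\mathcal R_\star$. In particular, if $\mathcal R_\star=\{R_\star\}$, then*
$$\mathrm{MSE}(\hat\theta(\hat\eta_{\rm EB}))=N^{\,q(R_\star)/p(R_\star)-1+o(1)}.\tag{5}$$

Thus the estimator is consistent if $p(R_\star)>q(R_\star)$ and diverges if $p(R_\star)<q(R_\star)$. The exponent is the same for all three kernels and all $\alpha$. The choice $R_-=R_+$ covers tuning of the scale alone, as in the experiments of [1].

The next corollary gives two cases of consistency.

**Corollary 2.1.** *If $\Lambda=\mathbb T$ and $R_0\in[R_-,R_+]$, then $\hat R\to R_0$ and the MSE is $N^{-1+o(1)}$. If $R_0>3$, then the MSE tends to zero at a polynomial rate for every band.*

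We now turn to divergence. Suppose $\Lambda\ne\mathbb T$. Fix two distinct points $e^{i\varphi_1},e^{i\varphi_2}$ of one gap, and a number $\Delta>0$ smaller than their distances to $\Lambda$. Let $\mathcal S_\delta$ consist of the systems satisfying Assumption 1 that have a pole within $\delta$ of each of these points, and no pole within $\Delta$ of $\Lambda$. The motivating example belongs to such a set when $\rho$ is close to $1$.

**Theorem 3.** *Let $\Lambda\ne\mathbb T$, and let $[R_-,R_+]$ be any interval containing $[R_0,2]$.*
1. *There are $\delta,\kappa_0>0$, depending only on $\Lambda,\varphi_1,\varphi_2,\Delta$, such that $\kappa\ge\kappa_0$ on $\mathcal R_\star$ for every $G\in\mathcal S_\delta$.*
2. *For every $\kappa_0>0$ there is a system of the form (2), independent of the interval, such that $\kappa\ge\kappa_0$ on $\mathcal R_\star$.*

*In both cases, for every $\alpha>0$, the estimator $\hat\theta=\hat\theta(\hat\eta_{\rm EB})$ satisfies*
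$$\mathrm{SE}(\hat\theta)\ge N^{\kappa_0-o(1)}\ \text{ almost surely},\qquad \mathrm{MSE}(\hat\theta)\ge N^{\kappa_0-o(1)}.\tag{6}$$

For these systems the EB estimator is eventually worse than the estimate zero. The restriction on $R$ in (1) is not the cause.

**Corollary 3.1.** *For the inputs of Lemma 1 and $\alpha\ge1$, minimize $\mathscr F_{\rm EB}$ over all $c\ge0$ and $0\le\gamma<1$. Then w.h.p. $\hat R$ lies in a fixed compact subset of $(1,\infty)$. Hence the almost sure statements and the MSE lower bounds of Theorems 2 and 3 remain valid, with $\mathcal R_\star$ the set of minimizers of $J$ on $(1,\infty)$.*

**Remark 2.** By (A.10) below, the error of the EB estimate of $G$ is at most $N^{-1/2+o(1)}$ on the band, even when (6) holds. Good performance on the excited frequencies therefore gives no warning of divergence.

### B. MSE of the regularized estimator with the scaled SURE and GCV hyper-parameter estimators

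Replacing the marginal likelihood by an estimate of the prediction risk does not remove the problem.

**Theorem 4.** *Let $\Lambda\ne\mathbb T$ and $\alpha\ge1$. There are $\delta,\kappa_0>0$, depending only on $\Lambda,\varphi_1,\varphi_2,\Delta,\alpha$, with the following property. For every $G\in\mathcal S_\delta$ and every $[R_-,R_+]\supset[R_0,2]$, both $\hat\theta(\hat\eta_{\rm Sy})$ and $\hat\theta(\hat\eta_{\rm GCV})$ satisfy (6).*

## IV. A Modification That Attains the Minimax Exponent

In Theorem 2, a positive exponent requires $p(\hat R)<1$, so that $\hat c$ grows like a power of $N$. This suggests bounding the scale. Fix any $0<c_1\le c_2<\infty$, and let $\tilde\eta$ minimize $\mathscr F_{\rm EB}$ over
$$c\in[c_1,c_2],\qquad R\in[R_-,R_+].$$
The next result does not require $G$ to be rational.

**Theorem 5.** *Let Assumption 2 hold, and let items 1 and 2 of Assumption 1 hold uniformly over the class below. For every $\alpha>0$, $R\in[R_-,R_+]$ and $\beta>0$,*
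$$\sup_{\|G\|_R\le\beta}\mathrm{MSE}(\hat\theta(\tilde\eta))=N^{q(R)-1+o(1)},\qquad \inf_{\hat\theta}\sup_{\|G\|_R\le\beta}\mathrm{MSE}(\hat\theta)=N^{q(R)-1+o(1)},$$
*where the infimum is over all estimators.*

The modified estimator uses no knowledge of $R$, $\beta$ or $\Lambda$. Since $q<1$, it converges at a polynomial rate for every rational system with $R_0>R_-$, including those of Theorem 3. Compactness of the feasible set is a technical assumption in the fixed-order theory [1], [6]. For growing orders, it can decide between the optimal exponent and divergence.

## V. Conclusion

Under band-limited excitation, the error exponent of the EB impulse response estimator is determined by harmonic measure at the poles and on the unit circle. Misalignment affects the MSE only at order $N^{-2}$ when the model order is fixed. When the order grows, the marginal likelihood can itself select a misaligned kernel, and the MSE can tend to infinity. Bounding the scale prevents this and gives the minimax exponent.

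The results are asymptotic and do not give the sample size at which divergence becomes visible. The case $\kappa=0$, the exact exponents for SURE and GCV, and records containing a start-up transient remain open.

## Appendix A

Dividing $Y$ and $\Phi$ by $\sigma$, we assume $\sigma=1$. We omit the argument $R$ when it is clear.

### A.1. Proof of Lemma 1

Videnskii's inequality [23, Sec. 5.1] gives $|f'|_\Lambda\le Cm^2|f|_\Lambda$ for polynomials of degree at most $m$. Hence $|f|\ge|f|_\Lambda/2$ on a subarc of $\Lambda$ of length at least $1/(Cm^2)$.

For the multisine, Parseval's identity gives $\|\Phi f\|^2=\sum_\zeta|f(\zeta)|^2$, summed over the excited roots of unity. Both requirements follow.

For the Gaussian input, let $m=\lfloor\ell^2\rfloor$. Take a real basis of the polynomials of degree at most $m$ vanishing at $0$, orthonormal for the input spectrum. By the first paragraph, filtering $u$ by these polynomials gives spectral densities bounded by $Cm^2$. The sample covariance matrix of the filtered signals has mean $I$, and its entries have variance at most $Cm^4/N$.

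These entries are quadratic forms in Gaussian variables, so their fourth central moments are at most $Cm^8/N^2$. The probability that some entry deviates by more than $1/(2m)$ is therefore at most $Cm^{14}/N^2$, which is summable. Almost surely, for large $N$,
$$C^{-1}m^{-2}|f|_\Lambda^2\le\|\Phi f\|^2/N\le C|f|_\Lambda^2\qquad(\deg f\le\min(m,n)).$$
Finally, $\|\Phi\|\le\max_\omega|\sum_{t=1-n}^{N-1}u(t)e^{i\omega t}|$. Each such sum has variance $O(N)$, and the maximum is at most twice the maximum over a grid of $O(N)$ points. It is thus $O(\sqrt{N\ell})$ almost surely. ∎

### A.2. Proof of Lemma 2

Let $R<R'$. The maximum principle gives $h_{R'}(z)\ge\log|z|/\log R'$ for $1\le|z|\le R'$, and then
$$h_{R'}\le h_R\le\frac{\log R'}{\log R}\,h_{R'}.$$
Together with the strict maximum principle, this proves item 1.

Averaging (3) over $\mathbb T$ gives $L\,(1-\bar h_R)=\log R$, where $\bar h_R$ is the mean of $h_R$ on $\mathbb T$. This mean is nonincreasing in $R$, and it is bounded away from $1$ because $h_R=0$ on $\Lambda$. Also,
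$$\mathsf g_R(e^{i\omega},e^{i\psi})=\chi\Big(\sin\frac{\omega-\psi}2\Big),\qquad \chi(s)=\frac12\log\Big(1+\frac k{s^2}\Big),\qquad k=\frac{(R^2-1)^2}{4R^2}.$$
This kernel is strictly increasing in $R$, so $L$ is too. Item 2 follows.

For item 4, we have $\chi''>0$ and $\chi'(s)=-k/[s(s^2+k)]$. For $0<\omega-\psi<2\pi$, the second derivative of the kernel in $\omega$ is therefore at least $-s\chi'(s)/4\ge k/[4(1+k)]$. Now use (3).

For item 3, testing the energy with normalized arc length gives $L\le\log R+C$. Let $|z|\le r$ with $r\ge1$. If $R\ge2r$, then $\mathsf g_R(z,\zeta)\ge\log R-\log(2r+2)$, so (3) bounds $V_R(z)$. If $R<2r$, then $V_R\le L(2r)$. Consequently $J\ge\max(1/L,L/C)$. ∎

### A.3. Auxiliary results

*Kernels.* With $r=\sqrt\gamma$, direct summation gives
$$[K]_{k,l}=R^{-k-l}\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(k-l)\omega}\psi_\gamma(\omega)\,d\omega,$$
where $\psi_\gamma$ equals, for DI, TC and SS respectively,
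$$1,\qquad\frac{1-\gamma}{|1-re^{i\omega}|^2},\qquad\frac{(1-\gamma)^3(1+\gamma+r\cos\omega)}{3|1-re^{i\omega}|^2|1-r^3e^{i\omega}|^2}.\tag{A.1}$$
Hence, uniformly in $n$ and in $\gamma$ bounded away from $1$,
$$C^{-1}c\operatorname{diag}(R^{-2k})\preceq P\preceq Cc\operatorname{diag}(R^{-2k}).\tag{A.2}$$

*Input.* Fix $R>1$ and $K>0$. Truncate $f$ at degree $K'\ell$, with $K'$ large, and apply Assumption 2. Uniformly in $f$, this gives
$$\|\Phi f\|\le N^{1/2+o(1)}|f|_\Lambda+N^{-K}\|f\|_R,\qquad |f|_\Lambda\le N^{-1/2+o(1)}\|\Phi f\|+N^{-K}\|f\|_R.\tag{A.3}$$

*Continuation.* The two-constants theorem [22, Sec. 4.3] states that an analytic function bounded by $m_0$ on $\Lambda$ and by $m_1\ge m_0$ on $\mathbb D_R$ is bounded by $m_0^{1-h_R}m_1^{h_R}$. Applying it in slightly smaller discs gives, for bounded $s$ and $t\ge0$,
$$|F|_\Lambda^2\le N^s,\quad\|F\|_R^2\le N^{s+t}\quad\Longrightarrow\quad|F(z)|^2\le N^{s+th_R(z)+o(1)}.\tag{A.4}$$
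This is uniform for $R$ in compact sets and $R-|z|$ bounded below.

*Blaschke products.* For even $j$, choose conjugation-symmetric points $\zeta_1,\dots,\zeta_j\in\Lambda$ whose empirical measures converge weakly to $\mu_R$. The function
$$b_j(z)=\prod_{i=1}^j\frac{R(z-\zeta_i)}{R^2-\bar\zeta_iz}$$
has real coefficients and modulus $1$ on $|z|=R$. By (3),
$$|b_j|_\Lambda\le e^{-jL+o(j)},\qquad |b_j(z)|=e^{-jL[1-h_R(z)]+o(j)},\tag{A.5}$$
the second locally uniformly in $\mathbb D_R\setminus\Lambda$. For the first, use the continuous kernels $\min(\mathsf g_R,T)$. Their $\mu_R$-potentials increase to $L$ on $\Lambda$ as $T\to\infty$, uniformly by Dini's theorem.

Now put $s_j=\lambda_j(M)$ and
$$D=\log\det(I+M),\quad d_1=\operatorname{Tr}H,\quad d_2=\operatorname{Tr}H^2,\quad \Gamma=(P^{-1}+\Phi^\top\Phi)^{-1},$$
$$Q=S^\top(I-H)S=\min_f\{\|S-\Phi f\|^2+f^\top P^{-1}f\}.$$

**Lemma A.1.** *Uniformly for $(a,R)$ in compact subsets of $(0,\infty)\times(1,\infty)$:*
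1. *$D=[a^2/(4L)+o(1)]\ell^2$. Each of $d_1$, $d_2$ and $\#\{j:s_j\ge1\}$ equals $[a/(2L)+o(1)]\ell$.*
2. *$1+Q=N^{(1-ap)_++o(1)}$. At a fixed point with $ap>1$, $Q=O(1)$.*
3. *$\lambda_m(\Gamma)=N^{aq-1+o(1)}$ for every fixed $m$.*

*Proof.* All these quantities are monotone in $P$. By (A.2), we may take $P=c\operatorname{diag}(R^{-2k})$. They are then monotone in $a$ and $R$, and the claimed limits are continuous. It thus suffices to treat a fixed pair $(a,R)$ with $R$ not the modulus of a pole. In the variational formulas for $s_j$ and $Q$ we may use power series, since truncation preserves $\Phi f$ and decreases $\|f\|_R$.

*Item 1.* Fix $t>0$ and let $j\sim t\ell$ be even. The functions divisible by $b_j$ form a subspace of codimension at most $j$, on which $|f|_\Lambda\le C|b_j|_\Lambda\|f\|_R$. By (A.3) and (A.5), $s_{j+1}\le N^{a-2tL+o(1)}$.

For the reverse bound, consider the $j$-dimensional space of functions
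$$f(z)=z\,v(z)\Big/\prod_i(R^2-\bar\zeta_iz),\qquad\deg v<j .$$
Let $X=\max_{|z|=R}|f|$. Let $\mathcal C$ be the set of points at a fixed distance from $\Lambda$, so small that $h_R\le\varepsilon$ on $\mathcal C$. The quotient $f/b_j$ is analytic off $\Lambda$, including at infinity. The maximum principle and the two-constants theorem give
$$X\le\max_{\mathcal C}|f/b_j|\le|f|_\Lambda^{1-\varepsilon}X^\varepsilon e^{jL+o(j)}.$$
As $\varepsilon$ is arbitrary, $\|f\|_R\le X\le N^{tL+o(1)}|f|_\Lambda$. By (A.3), $s_j\ge N^{a-2tL-o(1)}$.

Thus $\ell^{-1}\log s_{\lfloor t\ell\rfloor}\to a-2tL$ for every $t>0$. Setting the first $j$ coefficients to zero also gives, for every $j\ge0$,
$$s_{j+1}\le Cc\|\Phi\|^2R^{-2j}.\tag{A.6}$$
Summing over $j$, with (A.6) controlling the tail, proves item 1.

*Item 2.* Let $\mathcal A_1$ be the monic factor of $\mathcal A$ containing its zeros in $\mathbb D_R$, and let $j\sim a\ell/(2L)$. Let $v$, of degree less than $\deg\mathcal A_1$, be the Hermite interpolant of $\mathcal A_1G/(zb_j)$ at these zeros. If there are none, put $v=0$. By (A.5) and Cauchy's estimates on small circles, the coefficients of $v$ are at most $N^{a(1-p)/2+o(1)}$.

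The function $f=G-zb_jv/\mathcal A_1$ is analytic for $|z|\le R$, has real coefficients, and satisfies
$$|G-f|_\Lambda^2\le N^{-ap+o(1)},\qquad\|f\|_R^2\le N^{a(1-p)+o(1)}.$$
Applying (A.3) with a radius below $\min(R,R_0)$ gives $Q\le C+N^{1-ap+o(1)}$.

Conversely, suppose $1+Q\le N^\tau$ along a subsequence, with $0<\tau<1$. The minimizing $f$ satisfies
$$|G-f|_\Lambda^2\le N^{\tau-1+o(1)},\qquad\|f\|_R^2\le N^{\tau+a-1}.$$
Since $G\not\equiv0$, we must have $\tau+a-1\ge0$. This is the required bound when $p=1$. Otherwise, take a pole $z_0\in\mathbb D_R$ with $h_R(z_0)=p$. The function $F=\mathcal Af-\mathcal B$ has the fixed nonzero value $-\mathcal B(z_0)$ there. Hence (A.4) gives $0\le\tau-1+ap$.

*Item 3.* If $\|\Phi f\|^2+\|f\|_R^2/c\le1$, then (A.3) and (A.4) give $\|f\|^2\le N^{aq-1+o(1)}$. This bounds $\lambda_1(\Gamma)$.

For the lower bound take $f=zb_jv$, with $\deg v<m$ and $j\sim a\ell/(2L)$. Then
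$$\|\Phi f\|^2+\|f\|_R^2/c\le N^{1-a+o(1)}\|v\|^2 .$$
Choose a closed disc in $\mathbb D_1\setminus\{0\}$ on which $h_R\ge q-\varepsilon$. The maximum of $|f|$ there is at most $C\|f\|$, and the maximum of $|v|$ is at least $\|v\|/C$. By (A.5),
$$\|f\|^2\ge N^{-a(1-q+\varepsilon)-o(1)}\|v\|^2.$$
Truncation at $n$ changes $\|f\|$ by at most $R^{-n}\|f\|_R$, which is negligible. The min-max principle completes the proof. ∎

**Lemma A.2.** *There is an absolute constant $C_0$ with the following property. For large $N$ and every $x\ge\ell$, with probability at least $1-e^{-x}$, we have $|\|E\|^2-N|\le C_0(\sqrt{Nx}+x)$ and*
$$E^\top XE\le\operatorname{Tr}X+\tfrac18\operatorname{Tr}X^2+C_0x,\qquad|E^\top(I-X)S|\le\tfrac14\|(I-X)S\|^2+C_0x\tag{A.7}$$
*for all $c\ge0$, all $0\le\gamma<1$, and $X\in\{H,\,2H-H^2\}$.*

*Proof.* The entries of $H$ are rational functions of $(c,\gamma)$ of degree $O(N^2)$, with positive denominator $\det(I+M)$. A family of $s$ polynomials of degree at most $d$ in two variables has at most $(Csd)^2$ sign patterns [24]. Apply this to the numerators of $[H]_{k,l}-iN^{-5}$, for integers $|i|\le N^5$. Taking one parameter from each pattern gives a deterministic $N^{-4}$-net of the matrices $H$, in operator norm, with at most $N^C$ elements.

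For fixed $0\preceq X\preceq I$, the inequality
$$E^\top XE\le\operatorname{Tr}X+2\sqrt{t\operatorname{Tr}X^2}+2t$$
fails with probability at most $e^{-t}$ [25, Lemma 1]. Apply it on the net with $t=Cx$, together with the Gaussian and chi-square tail bounds, and use $2uv\le\varepsilon u^2+v^2/\varepsilon$. Since $\|S\|\le N$ and $\|E\|^2\le2N+Cx$, passing from the net to all parameters costs $O(x)$. ∎

On this event, $\|(I-H)S\|^2\le Q$ gives
$$\tfrac12Q+\alpha D-d_1-\tfrac18d_2-3C_0x\ \le\ \mathscr F_{\rm EB}-\|E\|^2\ \le\ \tfrac32Q+\alpha D+2C_0x.\tag{A.8}$$

### A.4. Proof of Theorem 1

*Upper bound.* For $\hat f=\hat\theta(\eta)$, we have $S-\Phi\hat f=(I-H)S-HE$ and $\hat f^\top P^{-1}\hat f=Y^\top H(I-H)Y$. Hence
$$\|S-\Phi\hat f\|^2+\hat f^\top P^{-1}\hat f\le4Q+4E^\top HE.\tag{A.9}$$
Put $\tau=(1-ap)_+$. By Lemmas A.1 and A.2 with $x=\ell^{3/2}$, the right side is at most $N^{\tau+o(1)}$, w.h.p. and uniformly in $\eta$. By (A.2) and (A.3),
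$$|\hat f-G|_\Lambda^2\le N^{\tau-1+o(1)},\qquad\|\hat f\|_R^2\le N^{\tau+a-1+o(1)}.\tag{A.10}$$
Since $\tau+a-1\ge0$, we can apply (A.4) to $\mathcal A\hat f-\mathcal B$. As $\mathcal A$ has no zeros on $\mathbb T$, this gives
$$\mathrm{SE}\le|\hat f-G|_{\mathbb T}^2\le N^{\tau-1+aq+o(1)}.$$

*Lower bound.* Write $\hat\theta=WY$ with $W=\Gamma\Phi^\top$. For $T>1$ and $s\ge0$,
$$\frac c{1+cs}\le(1+T)\frac{c^2s}{(1+cs)^2}+\frac2T\,\frac{Tc}{1+Tcs}.$$
The first term suffices when $cs\ge1/T$, and the second otherwise. Apply this to the eigenvalues of $K^{1/2}\Phi^\top\Phi K^{1/2}$ to obtain
$$\Gamma(c,\gamma)\preceq(1+T)WW^\top+\frac2T\,\Gamma(Tc,\gamma).$$
Take $T=N^{\varepsilon/4}$, assuming $\varepsilon<1$. By Lemma A.1 and $q<1$, the last term has norm $o(\lambda_m(\Gamma(c,\gamma)))$. Weyl's inequality gives, for every fixed $m$ and uniformly in $\eta$,
$$w_m^2:=\lambda_m(WW^\top)\ge N^{aq-1-\varepsilon/4-o(1)}.$$

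For fixed $\eta$, projection on the first $m$ left singular vectors of $W$ shows that
$$\Pr\big(\|WY-\theta_0\|\le N^{-\varepsilon/4}w_m\big)\le N^{-m\varepsilon/4}.$$
The entries of $W$ are rational in $\eta$, and they are polynomially bounded for $a\le a_2$. As in Lemma A.2, the matrices $W$ therefore have an $N^{-4}$-net of size $N^{C}$, where $C$ does not depend on $m$. Take a union bound over this net. Since $w_m$ is 1-Lipschitz in $W$ and $\|Y\|\le N$ w.h.p., the lower bound holds for all $\eta$ outside an event of probability $O(N^{C-m\varepsilon/4})$. Finally, $m$ is arbitrary. ∎

### A.5. Proof of Theorem 2

We first control large scales. By (A.6), $d_1\le C(1+a_+)\ell$. At $a=1$, at least $\ell/C$ eigenvalues of $M$ are at least $1$. Since $M$ is proportional to $c$, throughout the feasible set
$$D\ge C^{-1}(a-1)_+\ell^2,\qquad d_2\le d_1\le C(\ell+D/\ell).\tag{A.11}$$

Let $J_\star=\min J$. Use (A.8) to compare $\hat\eta=\hat\eta_{\rm EB}$ with a point where $R\in\mathcal R_\star$ and $a$ is slightly larger than $1/p(R)$. With probability at least $1-e^{-x}$,
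$$\tfrac12Q(\hat\eta)+[\alpha-o(1)]D(\hat\eta)\le[\alpha J_\star/4+o(1)]\ell^2+5C_0x.\tag{A.12}$$

Take $x=\ell^{3/2}$. Then $\hat a$ is bounded above by (A.11). Also $Q(\hat\eta)=O(\ell^2)$, so Lemma A.1 and the monotonicity of $Q$ give $\hat a\ge1/p(\hat R)-o(1)$. Therefore
$$J_\star-o(1)\le J(\hat R)-o(1)\le\frac{\hat a^2}{L(\hat R)}\le J_\star+o(1).$$
This gives the first two limits, and Theorem 1 gives the third. All bounds hold w.h.p., so the limits hold almost surely by the Borel–Cantelli lemma. The lower bound on the MSE also follows.

For the upper bound, we need to control the exceptional event. For every $x\ge\ell$, (A.11) and (A.12) give $\hat a\le C(1+x/\ell^2)$ with probability at least $1-e^{-x}$. Since $\|\hat\theta\|^2\le\|P\|\|Y\|^2$, on that event
$$\mathrm{SE}\le N^Ce^{Cx/\ell}(N+x).$$
Integrating this tail bound gives $\mathbb E[\mathrm{SE}^2]\le N^C$. By the Cauchy–Schwarz inequality, the exceptional event contributes less than any power of $N$ to the MSE. ∎

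### A.6. Proof of Corollary 2.1

For $\Lambda=\mathbb T$, we have $L=\log R$, $q=0$ and $p=\min(1,\log R_0/\log R)$. Hence $\mathcal R_\star=\{R_0\}$ and $\kappa=-1$.

For the second claim it suffices to show $p>q$ for all $R$. This is clear if $R\le R_0$. Otherwise, write $\mathsf g_R=-\log\tanh\mathsf d$, where $\mathsf d$ is the hyperbolic distance on $\mathbb D_R$ with $\mathsf d(0,z)=\operatorname{artanh}(|z|/R)$. For $3<|z|<R$ and $w,\zeta\in\mathbb T$, convexity of $\operatorname{artanh}$ gives
$$\mathsf d(z,\zeta)\ge(|z|-1)\,\mathsf d(0,1)>2\,\mathsf d(0,1)\ge\mathsf d(w,\zeta).$$
By (3), $h_R(z)>h_R(w)$. ∎

### A.7. Proof of Theorem 3

*Item 1.* We first show that for every $R_1>1$ there are $\delta,\kappa_0>0$ such that
$$\kappa(R)\ge\kappa_0\qquad\text{for all }R\ge R_1\text{ and }G\in\mathcal S_\delta.\tag{A.13}$$
By the concavity in Lemma 2, there is $\varepsilon_0>0$ such that $\min_iV_R(e^{i\varphi_i})\le Lq-2\varepsilon_0$ for all $R\ge R_1$. By (3), the gradient of $V_R$ is bounded near the two points, uniformly in $R\ge R_1$. Hence $Lp\le Lq-\varepsilon_0$ for small $\delta$. Since $Lq\le C$, (A.13) follows.

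Let $p_0>0$ be the infimum of $h_2$ over the points at distance at least $\Delta$ from $\Lambda$. For $G\in\mathcal S_\delta$ and $R\in\mathcal R_\star$,
$$\frac1{L(R)}\le J(R)\le J(2)\le\frac1{L(2)p_0^2}.$$
Thus $R\ge R_1$ for some $R_1>1$ independent of $\delta$, and (A.13) applies.

*Item 2.* Let $e^{i\omega_c}$ be an endpoint of $\Lambda$ with a gap on the side $\omega>\omega_c$. For the moment, place the poles on $\mathbb T$ at $e^{\pm i(\omega_c+s)}$, with $s>0$ small, and define $p$ and $J$ accordingly. Introduce
$$t=\frac{\pi s}{\log R},\qquad z=R\exp\Big(i\omega_c+\frac{i(w+1)\log R}{\pi}\Big).$$
In the variable $w$, the punctured disc lifts to the upper half-plane. Near the endpoint, the band becomes the ray $\{\operatorname{Im}w=\pi,\ \operatorname{Re}w\le-1\}$, and the pole is at $w=t-1+i\pi$.

Let $h_\infty$ be the harmonic measure of the real axis in the half-plane slit along this ray. The functions $h_R$ and $h_\infty$ have the same boundary values within a half-disc of radius of order $1/\log R$. By the maximum principle, $h_R\to h_\infty$ locally uniformly as $R\downarrow1$.

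The map $w=\xi+e^\xi$ takes the strip $0<\operatorname{Im}\xi<\pi$ conformally onto the slit half-plane, so $h_\infty=1-\operatorname{Im}\xi/\pi$. Solving at the pole gives $h_\infty=y/\pi$, where $y=y(t)\in(0,\pi)$ satisfies
$$t=(1-y\cot y)+\log\frac y{\sin y}.$$
Both terms are power series in $y^2$ with positive coefficients and no constant term. Hence $t/y^2$ is strictly increasing in $t$. By Lemma 2,
$$sJ\to\frac{\pi t}{\lambda_0y^2}\quad(s\to0),\qquad\qquad sJ\ge\frac sL\ge\frac t{\pi\lambda_0}.$$
The limit is locally uniform in $t\in(0,\infty)$, and the inequality holds for all $t$.

Fix $t_0>0$, and let $R_1<R_2$ correspond to $t=t_0$ and $t=t_0/2$. For small $s$, we obtain $R_2<2$ and
$$J(R_2)<\inf_{R\le R_1}J(R),\qquad p(R_1)<y(t_0).$$
By continuity and $J\ge1/L$, these inequalities persist when the poles are moved slightly outside $\mathbb T$, with $R_0<R_1$. For the resulting system (2), every $R\in\mathcal R_\star$ exceeds $R_1$.

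If such an $R$ is at most $2$, then $q/p\ge q(2)/y(t_0)$. If $R>2$, Lemma 2 and the maximum principle give $V_R\le Ch_2$ in $\mathbb D_2$, so $Lp\le Cy(t_0)$. Concavity gives $Lq\ge1/C$. In both cases $q/p\ge1/[Cy(t_0)]$, with $C$ depending only on $\Lambda$. This tends to infinity as $t_0\to0$.

Finally, (6) follows from Theorem 2. ∎

### A.8. Proof of Corollary 3.1

The function $\log(1+s)-s/(1+s)$ is increasing and is at least $\frac12[s/(1+s)]^2$. Hence $D-d_1$ is monotone in $P$ and is at least $d_2/2$. Use (A.8), $\alpha\ge1$, and a comparison point with $R=2$ and $ap>1$. W.h.p., the selected parameter satisfies
$$Q+(D-d_1)\le C_1\ell^2.\tag{A.14}$$
This excludes $P=0$. We show that it also excludes large $R$ and $R$ close to $1$. Let $f$ attain the minimum defining $Q$.

*Large $R$.* The Bernstein–Walsh inequality [22, Sec. 5.5] gives a constant $C_2>1$ such that $\max_{|z|\le R_0}|F|\le C_2^{\deg F}|F|_\Lambda$ for all polynomials $F$. Take an even $m\sim\ell/(4\log C_2)$.

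Suppose $NcR^{-2m}\le1$. By (A.2) and (A.14), the part of $f$ beyond degree $m$ has norm at most $N^{-1/2+o(1)}$. By Assumption 2, the remaining polynomial $f^{(m)}$ satisfies $|f^{(m)}-G|_\Lambda\le N^{-1/2+o(1)}$. Then $\mathcal Af^{(m)}-\mathcal B$ is at most $N^{-1/4+o(1)}$ at a pole of modulus $R_0$, which is impossible.

Thus $NcR^{-2m}>1$. For nonzero polynomials $v$ of degree at most $m/2$,
$$\frac{\|\Phi v\|^2}{v^\top P^{-1}v}\ge N^{-o(1)}\,Nc\,(C_2R)^{-m}\ge N^{-o(1)}(R/C_2)^m .$$
Hence $D-d_1\ge\frac m2[m\log(R/C_2)-o(\ell)]$. This contradicts (A.14) once $R$ exceeds a constant.

*$R$ close to $1$.* By (A.1), $\psi_\gamma$ is within absolute factors of $(1-\gamma)^\nu/|\pi_\gamma(e^{i\omega})|^2$. For DI, TC and SS, respectively, $\nu=0,1,3$ and
$$\pi_\gamma(z)=1,\qquad 1-rz,\qquad(1-rz)(1-r^3z).$$
Put $\tilde c=c(1-\gamma)^\nu$ and $d=\deg\pi_\gamma$. For $R\le R_1$ we have $P\succeq C^{-1}\tilde c\operatorname{diag}(R_1^{-2k})$. If $\tilde c\ge N^{-1/2}$, Lemma A.1 gives
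$$D-d_1\ge\Big[\frac1{16L(R_1)}-o(1)\Big]\ell^2,$$
which contradicts (A.14) when $R_1$ is close to $1$.

Now let $\tilde c<N^{-1/2}$, and put $\tilde\pi(z)=\pi_\gamma(z/R)$. Let $A$ be the matrix taking $f$ to the coefficients of $\tilde\pi f$ with indices $d+1,\dots,n$. Then $\|APA^\top\|\le C\tilde c$, so $\|Af\|^2\le C\tilde cQ$.

Apply the filter $\tilde\pi$ to $S-\Phi f$, on the times $d<t\le N$. It follows that the filtered signal $\tilde\pi S$ is within $N^{1/4+o(1)}$ of the span of the vectors
$$u(\cdot-k),\qquad k\in\{1,\dots,d\}\cup\{n+1,\dots,n+d\}.$$

For both inputs of Lemma 1, sample covariances at fixed lags converge to those of a bounded spectral density $\phi$ that is positive on $\Lambda$. The same holds when both lags are increased by $n$, and the limit is zero when only one is. For the multisine this follows from Riemann sums and geometric sums. For the Gaussian input it follows from the moment argument of Section A.1 and the Riemann–Lebesgue lemma.

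Since $G$ has summable coefficients, the distance above divided by $\sqrt N$ converges, uniformly in $\gamma$, to the $L^2(\phi)$-distance from $\tilde\pi G$ to $\operatorname{span}\{z,\dots,z^d\}$. As $\gamma\to1$, we have $\tilde\pi\to(1-z)^d$, and $(1-z)^dG$ is not a polynomial. The limiting distance is therefore bounded away from zero for $\gamma$ near $1$, a contradiction. ∎

### A.9. Proof of Theorem 4

Let $B=\|(I-H)S\|^2$ and $\mathrm{RSS}=\|Y-HY\|^2$. Apply Lemma A.2 with $x=2\ell$ and $X=2H-H^2$, noting that $\operatorname{Tr}X^2\le4d_2$. With probability at least $1-N^{-2}$, for all $\eta$,
$$\tfrac12(B+d_2)-2d_1-3C_0x\le\mathrm{RSS}-\|E\|^2\le\tfrac32B+2C_0x.$$
Since $\alpha\ge1$, this gives $\mathscr F_{\rm Sy}-\|E\|^2\ge\frac12(B+d_2)-3C_0x$. With $e_N=\|E\|^2/N$, we also have
$$\Big(1-\frac{d_1}N\Big)^2(\mathscr F_{\rm GCV}-\|E\|^2)\ge(\mathrm{RSS}-\|E\|^2+2d_1)+2d_1(e_N-1)-\frac{e_Nd_1^2}N.$$
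The last two terms are $o(d_2+\ell)$, because $d_1^2\le nd_2$ and $n=o(N)$.

Compare with the point $R=2$, $a=2/p_0$, where $p_0$ is defined in Section A.7. There $B\le Q=O(1)$ and $d_1\sim\ell/[p_0L(2)]$. For either selected parameter, with coordinates $(\hat a,\hat R)$, we obtain
$$B+d_2\le C_3\ell\tag{A.15}$$
for large $N$. The constant $C_3$ depends only on $\Lambda$, $\Delta$ and $\alpha$.

Lemma A.1 and monotonicity give $\hat a\le2C_3L(\hat R)+o(1)$. They also give $\hat a\ge\frac12-o(1)$, since $Q^2\le B\|S\|^2\le N^{1+o(1)}$. Thus $\hat R\ge R_1$ for some $R_1>1$ independent of $\delta$ and of the feasible interval. Choose $\delta$ and $\kappa_0$ from (A.13). Then $p<q<1$ on $[R_1,R_+]$.

It remains to show $\hat a\ge1/p(\hat R)-o(1)$. Splitting the eigenvalues of $M$ at $1$ gives, for $T\ge1$,
$$Q(Tc,\gamma)\le4B(c,\gamma)+\frac2T\,Q(c,\gamma).$$
Suppose $\hat a\le1/p(\hat R)-2\varepsilon$, and take $T=N^\varepsilon$. The left side is $N^{1-(\hat a+\varepsilon)p+o(1)}\ge N^{\varepsilon p-o(1)}$. The last term is smaller by a factor $N^{-\varepsilon(1-p)+o(1)}$. Hence $B\ge N^{\varepsilon p-o(1)}$, contradicting (A.15).

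Theorem 1 now gives $\mathrm{SE}\ge N^{\kappa_0-o(1)}$ outside events with summable probabilities. This proves (6). ∎

### A.10. Proof of Theorem 5

*Upper bound.* Every feasible parameter has $a=1+O(1/\ell)$. At scale $c_1$ and radius $R$, the choice $f=\theta_0$ gives $Q\le1+C\beta^2/c_1$. Use (A.8) with $x=\ell^{3/2}$, together with item 1 of Lemma A.1, which does not involve $G$. W.h.p., uniformly over the class, the selected parameter and its radius $\tilde R$ satisfy
$$Q(\tilde\eta)=O(\ell^2),\qquad\frac1{L(\tilde R)}\le\frac1{L(R)}+o(1).$$
Thus $\tilde R\ge R-o(1)$.

Fix $R'\in(1,R)$. By (A.9) and (A.3), the estimate $\hat f$ satisfies
$$\|\hat f-G\|_{R'}^2\le N^{o(1)},\qquad|\hat f-G|_\Lambda^2\le N^{-1+o(1)}.$$
Then (A.4) gives $\mathrm{SE}\le N^{q(R')-1+o(1)}$. The exceptional event is negligible because $\|\hat f\|^2\le C\|Y\|^2$. Now let $R'\uparrow R$.

*Lower bound.* Take $G_\pm=\pm\beta zb_j/R$ with $j\sim(1+\varepsilon)\ell/(2L)$. Both systems belong to the class. By (A.3) and (A.5), their noise-free outputs are a bounded distance apart. The error probabilities of any test between them therefore have a sum bounded away from zero.

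As in the proof of item 3 of Lemma A.1, the squared distance between their parameter vectors is at least $N^{-(1+\varepsilon)(1-q)-o(1)}$. Every estimator consequently has MSE at least a constant multiple of this quantity at one of the two systems. Let $\varepsilon\to0$. ∎
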